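\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Triangles in $K_{1,2,2}$-free graphs]{A short proof of the superquadratic bound for triangles in $K_{1,2,2}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Goenka recently showed that, for all large $n$, a tripartite graph on $n$ vertices can have $n^{2.0002}$ triangles without containing $K_{1,2,2}$. We give a shorter proof, which needs neither his lattice construction nor the geometry of numbers used to analyse it. We colour the points of $\Z^d$ in a ball by a random linear map, and obtain the graph from one application of the pigeonhole principle.
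\end{abstract}

\maketitle

\section{Introduction}

How many triangles can a graph on $n$ vertices have if it contains no copy of a fixed graph $H$? The answer is the generalised Tur\'an number $\ex(n,K_3,H)$, studied by Alon and Shikhelman~\cite{AS}. Its order of magnitude is unknown even for some very small graphs $H$ of chromatic number three.

One such graph is the $4$-wheel $W_4 = K_{1,2,2}$, which consists of a $4$-cycle, the \emph{rim}, and a \emph{centre} adjacent to every rim vertex. Mubayi and Mukherjee~\cite{MM} showed that $\ex(n,K_3,W_4) = o(n^{5/2})$, and Calbet and Goenka~\cite{CG} sharpened this to $O(n^{5/2}/\sqrt{\log n})$. The best lower bound was quadratic until the recent paper of Goenka~\cite{Goe}, where the reader will find a fuller history. We give a simpler proof of its main theorem.

\begin{theorem}[Goenka~\cite{Goe}]
\label{thm:main}
    If $n$ is large enough, then some $n$-vertex tripartite graph has at least $n^{2.0002}$ triangles and no copy of $W_4$. In particular, $\ex(n,K_3,W_4) = \Omega(n^{2.0002})$.
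\end{theorem}

As explained in~\cite{Goe}, the theorem gives a negative answer to a question of Kostochka, Mubayi and Verstra\"ete~\cite{KMV} about expansions of even wheels, and it refutes the induced double Tur\'an conjecture of Tsai.

Our vertices are points of $\Z^{2k}$, and every triangle has its sum in the set $S = \{(0,0),(1,0),(0,1)\}^k$. The four triangles of a wheel then give a parallelogram in $S$. We exclude this by taking each part of the graph from one class of a colouring with about $5^{k/2}$ colours. There are $3^k$ possible sums, keeping all three summands in a ball costs a factor of about $(3/4)^k$, and passing to colour classes divides the ratio of triangles to $n^2$ by about $5^{k/2}$. The construction succeeds because $9/4 > \sqrt5$.

These three factors all come from~\cite{Goe}, as do the ideas of using a planar triangle with a ternary intersecting code, labelling edges by a quadratic function, and counting triples by volume. Pigeonholing on a quadratic function goes back to Behrend~\cite{Beh}; see also Green~\cite{Gre}. What we remove is the lattice on which the proof in~\cite{Goe} is built. There the code is turned into a lattice translate whose shortest vectors form a Sidon set. One must then determine these vectors and control the covolume, covering radius and inner products of the lattice, in order to count its points by Voronoi cells. We instead use a polynomial that is nonnegative on all of $\Z^{2k}$ and vanishes there exactly on $S$, and we apply the code only after counting, as a colouring. The pigeonhole principle then selects the vertices and the edges at once, and nothing needs to be known about the size or distribution of the colour classes. We also specify the ball by its volume, which avoids Stirling's formula.

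Section~\ref{sec:colouring} provides the colouring, and Section~\ref{sec:proof} builds the graph and counts its triangles.

\vspace{4pt}
\paragraph{\textbf{Notation.}} The symbols $\lesssim$ and $\gtrsim$ denote inequalities that hold up to a positive absolute constant factor. The number of triangles in a graph $G$ is $t(G)$.

\section{A colouring that avoids parallelograms}
\label{sec:colouring}

Let $k$ be a positive integer, put $d = 2k$, and identify $\Z^d$ with $(\Z^2)^k$. Set
\begin{equation*}
    T = \{(0,0),(1,0),(0,1)\} \qquad \text{and} \qquad S = T^k \subseteq \{0,1\}^d.
\end{equation*}
The first half of the next proof is the standard random-coding argument for intersecting codes. The bound is attributed to Sagalovich in~\cite{Goe}, and the parity-check form used here can be found in~\cite{Yan}.

\begin{lemma}
\label{lem:colouring}
    There is a homomorphism $\chi$ from $\Z^d$ to an abelian group of order at most $3 \cdot 5^{k/2}$ with the following property. If $s$, $s+p$, $s+q$, $s+p+q$ lie in $S$ and $\chi(p) = \chi(q) = 0$, then $p = 0$ or $q = 0$.
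\end{lemma}

\begin{proof}
    Let $m$ be the least integer with $9^m \ge 5^k$, so that $3^m \le 3 \cdot 5^{k/2}$. Fewer than $5^k$ ordered pairs of nonzero vectors in $\F_3^k$ have disjoint supports. Each such pair is linearly independent, so it lies in the kernel of a uniformly random linear map $\F_3^k \to \F_3^m$ with probability $9^{-m}$. Hence some linear map $H \colon \F_3^k \to \F_3^m$ has no such pair in its kernel.

    Let $\pi \colon \Z^d \to \F_3^k$ apply the map $(a,b) \mapsto a - b \bmod 3$ to each of the $k$ factors, and put $\chi = H \circ \pi$. Let $s$, $p$, $q$ be as in the statement. The six unordered pairs from $T$, with repetition allowed, have distinct sums. The identity $s_i + (s_i+p_i+q_i) = (s_i+p_i) + (s_i+q_i)$ therefore forces $p_i = 0$ or $q_i = 0$ in each factor $i$. So $\pi(p)$ and $\pi(q)$ are vectors in $\ker H$ with disjoint supports, and one of them is zero. Since $\pi$ is injective on $S$, it follows that $p = 0$ or $q = 0$.
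\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We give $\R^d$ the normalised inner product $\inner{x}{y} = \frac1d \sum_{j=1}^d x_j y_j$, with norm $\norm{\cdot}$ and balls $B_R = \{x : \norm{x} \le R\}$. Thus $[-1,1]^d \subseteq B_1$. Volume means ordinary Lebesgue measure. Our first lemma turns any set with many triples summing into $S$ into a $W_4$-free graph.

\begin{lemma}
\label{lem:graph}
    Let $n \ge 3$ and $R \ge 1$, and let $A \subseteq \Z^d \cap B_R$ have at most $5^{k/2} n$ elements. Suppose that $\Delta > 0$ triples $(x,y,z) \in A^3$ satisfy $x+y+z \in S$. Then some $n$-vertex tripartite $W_4$-free graph $G$ has $t(G) \gtrsim \Delta/(5^{k/2} k R^2)^3$.
\end{lemma}

\begin{proof}
    For $v = ((a_1,b_1),\dots,(a_k,b_k)) \in \Z^d$, put
    \begin{equation*}
        Q(v) = \sum_{i=1}^k \bigl( a_i(a_i-1) + b_i(b_i-1) + (a_i+b_i)(a_i+b_i-1) \bigr).
    \end{equation*}
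    A product of two consecutive integers is nonnegative, so $Q(v) = 0$ if and only if all of $a_i$, $b_i$, $a_i+b_i$ lie in $\{0,1\}$, that is, if and only if $v \in S$. Define the \emph{label} $\ell(x,y) = Q(x+y) - Q(x)$. As $Q$ is a quadratic polynomial with no constant term,
    \begin{equation}
    \label{eqn:labels}
        \ell(x,y) + \ell(y,z) + \ell(z,x) = Q(x+y+z).
    \end{equation}
    Moreover, $0 \le Q(v) \le 6d\norm{v}^2$, so the labels of pairs from $A$ are integers of size $O(kR^2)$.

    Colour $A$ by the map $\chi$ from Lemma~\ref{lem:colouring}, and cut each colour class into \emph{blocks} of $\lfloor n/3 \rfloor$ points, allowing one smaller block per class. There are at most $3 \cdot 5^{k/2} + |A|/\lfloor n/3 \rfloor \lesssim 5^{k/2}$ blocks. By the pigeonhole principle, there are blocks $X$, $Y$, $Z$ and integers $\ell_1$, $\ell_2$, $\ell_3$ such that $\gtrsim \Delta/(5^{k/2} k R^2)^3$ of our $\Delta$ triples lie in $X \times Y \times Z$ and satisfy
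    \begin{equation}
    \label{eqn:edges}
        \ell(x,y) = \ell_1, \qquad \ell(y,z) = \ell_2, \qquad \ell(z,x) = \ell_3.
    \end{equation}
    Take disjoint copies of $X$, $Y$, $Z$ as the parts of $G$, let the three equations in~\eqref{eqn:edges} define its edges $xy$, $yz$, $zx$ respectively, and pad it to $n$ vertices with isolated ones. The selected triples are triangles of $G$, which gives the bound on $t(G)$. Applying~\eqref{eqn:labels} to one of them shows that $\ell_1 + \ell_2 + \ell_3 = 0$. By~\eqref{eqn:labels} again, \emph{every} triangle of $G$ has its sum in $S$.

    Suppose that $G$ contains a wheel with centre $w$. Its rim alternates between the two parts that do not contain $w$, so it consists of vertices $u$, $u+p$ in one part and $v$, $v+q$ in the other, with $p, q \ne 0$. Each part is monochromatic, so $\chi(p) = \chi(q) = 0$. With $s = w+u+v$, the four triangles of the wheel have sums $s$, $s+p$, $s+q$, $s+p+q \in S$, contrary to Lemma~\ref{lem:colouring}.
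\end{proof}

For $A$ we take the integer points of a ball.

\begin{lemma}
\label{lem:ball}
    Let $R \ge 2 \cdot 10^5$, $N = \vol(B_R)$ and $A = \Z^d \cap B_{R-1}$. Then $|A| \le N$, and for each $s \in S$ there are at least $0.7499^k N^2/R$ triples $(x,y,z) \in A^3$ with $x+y+z = s$.
\end{lemma}

\begin{proof}
    The unit cubes centred at the points of $A$ lie in $B_R$ and have disjoint interiors, so $|A| \le N$. Now put $r = R-4$ and
    \begin{equation*}
        P = \{(a,b) \in B_r \times B_{r+1} : a+b \in B_{r+1}\}.
    \end{equation*}
    Given a nonzero $a \in B_r$, compress the ball $B_{\sqrt3 r/2}$ by a factor of $r$ in the direction of $a$. The resulting ellipsoid has volume $(3/4)^k \vol(B_r)/r$. Each of its points $v$ satisfies $|\inner{a}{v}| \le r$, so
    \begin{equation*}
        \norm{v \pm a/2}^2 \le \tfrac34 r^2 + \tfrac14 r^2 + r \le (r+1)^2,
    \end{equation*}
    and hence $(a, v - a/2) \in P$. Integrating over $a$ and using $(1-4/R)^4 \ge 1 - 16/R$, we find that
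    \begin{equation*}
        \vol(P) \ge \frac{(3/4)^k \vol(B_r)^2}{r} = \left(\frac34\Bigl(1-\frac4R\Bigr)^4\right)^k \frac{N^2}{r} \ge \frac{0.7499^k N^2}{R}.
    \end{equation*}
    Rounding the points $(a,b) \in P$ to nearest integer points produces at least $\vol(P)$ distinct pairs $(x,y)$, since each pair arises from within one unit cube. Rounding moves each of $a$ and $b$ by at most $1/2$ in norm, and $\norm{s} \le 1$. So $x$, $y$ and $z = s-x-y$ all have norm at most $r+3 = R-1$, and lie in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $k \ge 1$ be the integer with $10^{12k} \le n < 10^{12(k+1)}$, and choose $R$ so that $B_R$ has volume $N = 5^{k/2} n$. Since $B_1$ contains a unit cube, and $\sum_j x_j^2 \le d$ on $B_1$, we have
    \begin{equation*}
        1 \le \vol(B_1) \le \int_{\R^d} e^{(d - \sum_j x_j^2)/2}\,dx = (2\pi e)^{d/2} \le 5^d.
    \end{equation*}
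    The equation $R^d \vol(B_1) = N$ therefore gives $2 \cdot 10^5 \le R \lesssim 1$. Summing the bound of Lemma~\ref{lem:ball} over the $3^k$ points of $S$, we may apply Lemma~\ref{lem:graph} with $\Delta \gtrsim 2.2497^k \cdot 5^k n^2$. This yields an $n$-vertex tripartite $W_4$-free graph $G$ with
    \begin{equation*}
        t(G) \gtrsim \frac{n^2}{k^3} \left(\frac{2.2497}{\sqrt5}\right)^k \ge \frac{1.006^k}{k^3}\, n^2.
    \end{equation*}
    On the other hand, $n^{0.0002} < 10^{0.0024(k+1)} < 1.0056^{k+1}$. As $k \to \infty$ with $n$, we conclude that $t(G) \ge n^{2.0002}$ once $n$ is large enough.
\end{proof}

\section*{Declaration of generative AI use}

This note was written by Claude, an AI model made by Anthropic. The original proof, from which it takes the ideas listed in the introduction, is credited in~\cite{Goe} to GPT~6.2 Astra.

\end{document}
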